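\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ps}{\textsc{ps}}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\LSU}{\Lambda {\rm SU}_2}
\newcommand{\LSUP}{\Lambda^+ {\rm SU}_2}
\newcommand{\LSUN}{\Lambda^- {\rm SU}_2}
\newcommand{\LSUPN}{\Lambda^+_{*} {\rm SU}_2}
\newcommand{\LSUNN}{\Lambda^-_{*} {\rm SU}_2}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\di}{\operatorname{diag}}
\renewcommand{\l}{\lambda}

\begin{document}
\title[A direct proof of the nonlinear d'Alembert formula]
{A direct proof of the nonlinear d'Alembert formula for
discrete pseudospherical surfaces}
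\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short and self-contained proof of Kobayashi's nonlinear
d'Alembert formula for discrete pseudospherical surfaces.
The Birkhoff factors are read off from the extended frame along the
lattice lines, and the converse construction is reduced to the fact that
one M\"obius transformation permutes the unit circle.
No loop group decomposition theorem is used.
\end{abstract}
\maketitle

\section*{Introduction}
Surfaces of constant negative Gauss curvature in Euclidean three space
$\E^3$, called pseudospherical or {\ps} surfaces, are governed by the
sine-Gordon equation $u_{xy}=\sin u$. Krichever \cite{Krichever} found
that this equation admits a separation of variables: its solutions are
obtained from linear ordinary differential equations in $x$ and in $y$,
followed by a factorization in the spectral parameter $\l$.
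The version for {\ps} surfaces, the \emph{nonlinear d'Alembert formula},
was developed by Toda \cite{Toda, Toda:IVP} and by Dorfmeister, Ivey and
Sterling \cite{DIS}.

Bobenko and Pinkall \cite{BP} described discrete {\ps} surfaces by a
discrete extended frame $F$, whose compatibility condition is Hirota's
equation \cite{Hirota}. The nonlinear d'Alembert formula for these surfaces
is due to Kobayashi \cite[Theorems 2.1 and 2.2]{K} (we follow the numbering
of the arXiv version). The proof there starts from the global Birkhoff
decomposition theorem \cite{Gohberg, Brander}. In each direction it
determines two Maurer--Cartan forms by comparing expansions in $\l$, and in
the converse direction it then has to integrate the compatibility equations
to find $u$. Later, Kobayashi \cite[Lemma 3.1]{K:alg} gave a rule for
exchanging two elementary loops, by which the decompositions can be computed;
for related refactorizations see Hoffmann, Sageman-Furnas and Steinmeier
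\cite{HSS}. That rule can replace the general decomposition theorem, but the
formula itself is quoted in \cite{K:alg} from \cite{K}.

In this paper we prove both theorems without the decomposition theorem,
the exchange rule, or any comparison of expansions.
Going from the origin to $(n,m)$ along the two sides of a rectangle already
factorizes $F(n,m)$ into a positive and a negative loop, in either order.
This gives the first theorem. For the converse we construct $u$ first:
the potentials prescribe $u$ on the coordinate axes, and Hirota's equation
extends it to $\Z^2$. The first theorem, applied to the frame of this
solution, then supplies the required decomposition. The proof also shows that
the assumption $\alpha(0)=0$ of \cite[Theorem 2.2]{K} can be dropped, so that
the two constructions are inverse to each other.

The ingredients are known. Solving Hirota's equation square by square from
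initial data is standard, see \cite{BP} and Bobenko, Matthes and Suris
\cite{BMS}. The link between potentials and data on the characteristics goes
back to \cite{Krichever, Toda:IVP}, and the frame is restricted to the axes in
\cite{K} in order to evaluate the potentials once the decomposition has been
made. Our contribution is the observation that these two facts by themselves
prove the whole formula. The generalized potentials of
\cite[Section 2.2]{K}, which contain arbitrary loops, are not treated here.

The paper is arranged as follows. Section \ref{sc:Pre} fixes notation and
solves Hirota's equation with data on the axes. Section \ref{sc:PS} contains
the two main results, Theorems \ref{thm:potential} and \ref{thm:converse}.
Section \ref{sc:Exam} illustrates them with the discrete Amsler surface.

\section{Preliminaries}\label{sc:Pre}
We keep the notation of \cite{K}. Put $\sigma_3=\di(1,-1)$, and identify
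$\E^3$ with $\su$, normed by $|X|^2=4\det X$.

\subsection{Loop groups}
The twisted loop group $\LSU$ consists of the maps
$g:S^1\to{\rm SL}_2\C$ with absolutely convergent Fourier series
$\sum_j g_{(j)}\l^j$ such that
\[
 g(\l)^{-1}=\overline{g(\bar\l)}^{\,t}
 \quad\text{and}\quad
 g(-\l)=\sigma_3\,g(\l)\,\sigma_3 .
\]
The subgroups $\LSUP$ and $\LSUN$ are defined by $g_{(j)}=0$ for $j<0$ and for
$j>0$, respectively. Their elements extend holomorphically to the inside and
to the outside of $S^1$, and $g_{(0)}$ is the value at $\l=0$ and at
$\l=\infty$, respectively. The further condition $g_{(0)}=\id$ defines the
subgroups $\LSUPN$ and $\LSUNN$.

A \emph{Birkhoff decomposition} of a loop is a factorization of type
$\LSUPN\cdot\LSUN$ or of type $\LSUNN\cdot\LSUP$. By definition,
\begin{equation}\label{eq:unique}
 \LSUPN\cap\LSUN=\LSUNN\cap\LSUP=\{\id\},
\end{equation}
so a loop has at most one decomposition of each type. In particular, the
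decompositions exhibited below are those used in \cite{K}.

\subsection{Discrete pseudospherical surfaces}
For a function on $\Z^2$, the subscripts $1$ and $2$ stand for the shifts
$n\mapsto n+1$ and $m\mapsto m+1$. Throughout, $p=p(n)$ and $q=q(m)$ are real
functions with
\begin{equation}\label{eq:conditions}
 0<|p/2|<1\quad\text{and}\quad 0<|q/2|<1,
\end{equation}
and $\Delta_+=\sqrt{1+(p/2)^2\l^2}$ and $\Delta_-=\sqrt{1+(q/2)^2\l^{-2}}$ are
the principal square roots. Given $u:\Z^2\to\R$, put $w=e^{iu/2}$ and
\begin{equation}\label{eq:UV}
\begin{split}
 U&=\frac1{\Delta_+}
 \begin{pmatrix} w/w_1 & \frac i2 p\l\\[2pt] \frac i2 p\l & w_1/w\end{pmatrix},\\
 V&=\frac1{\Delta_-}
 \begin{pmatrix} 1 & -\frac i2 q\,ww_2\,\l^{-1}\\[2pt]
 -\frac i2 q\,(ww_2)^{-1}\l^{-1} & 1\end{pmatrix}.
\end{split}
\end{equation}
By \eqref{eq:conditions}, $U$ is holomorphic on $|\l|\le1$ and $V$ is
holomorphic on $1\le|\l|\le\infty$. Both have determinant one and the two
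symmetries above, so
\begin{equation}\label{eq:signs}
 U\in\LSUP\quad\text{and}\quad V\in\LSUNN .
\end{equation}
A \emph{discrete extended frame} is a solution $F:\Z^2\to\LSU$ of
\begin{equation}\label{eq:Lax}
 F_1=FU,\qquad F_2=FV,\qquad F(0,0)=\id .
\end{equation}
The matrices $U$ and $V$ continue analytically along $\R\setminus\{0\}$, where
they are unitary. Hence so do $F$ and all the factors constructed below.
The discrete {\ps} surfaces with frame $F$ are given by the Sym formula
$f=\l(\partial_\l F)F^{-1}$ with $\l>0$, see \cite{Sym, BP}.

\begin{Remark}\label{rm:Sym}
Geometrically, a discrete {\ps} surface is a net with planar vertex stars in
which opposite edges of each quadrilateral have the same nonzero length.
For completeness we check that $f$ is such a net. Write $U$ or $V$ as
$W=\Delta_\pm^{-1}(A+\l^{\pm1}B)$, with $A$ diagonal and $B$ off-diagonal.
From $W^{-1}=\Delta_\pm^{-1}(A^{-1}-\l^{\pm1}B)$ and $B^2=-(\det B)\id$ we get
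\[
 \l(\partial_\l W)W^{-1}=\pm\l^{\pm1}\Delta_\pm^{-2}BA^{-1},\qquad
 \l W^{-1}\partial_\l W=\pm\l^{\pm1}\Delta_\pm^{-2}A^{-1}B .
\]
The corresponding edge of $f$ is the first matrix conjugated by the frame at
its initial vertex, and also the second conjugated by the frame at its final
vertex. So the four edges at a vertex lie in the plane
$\{FXF^{-1}\mid X\in\su\text{ off-diagonal}\}$. Their lengths are
$|p|\l\Delta_+^{-2}$ and $|q|\l^{-1}\Delta_-^{-2}$, which depend only on $n$ and
only on $m$, respectively.
\end{Remark}

The system \eqref{eq:Lax} has a solution, necessarily unique, if and only if
$UV_1=VU_2$ on every elementary square. Put $\kappa=pq/4$. Multiplying out,
we find that both $\Delta_+\Delta_-UV_1$ and $\Delta_+\Delta_-VU_2$ have the form
\[
 \begin{pmatrix}
 x & \frac i2\big(p\l-q\,ww_{12}\,\l^{-1}\big)\\[2pt]
 \frac i2\big(p\l-q\,(ww_{12})^{-1}\l^{-1}\big) & \bar x
 \end{pmatrix},
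\]
with $x=w/w_1+\kappa/(w_1w_{12})$ for the first product and
$x=w_2/w_{12}+\kappa ww_2$ for the second. The compatibility condition is
therefore
\begin{equation}\label{eq:Hirota}
 w_1w_2=\frac{ww_{12}+\kappa}{1+\kappa\,ww_{12}} .
\end{equation}
After clearing the denominator and dividing by
$e^{i(u+u_1+u_2+u_{12})/4}$, this is Hirota's \emph{discrete sine-Gordon
equation}
\[
 \sin\frac{u_{12}-u_1-u_2+u}{4}=\frac{pq}{4}\,\sin\frac{u_{12}+u_1+u_2+u}{4}.
\]

\begin{Lemma}\label{lem:Goursat}
Every real function on the axes $\{(n,m)\in\Z^2\mid nm=0\}$ extends to a
solution $u:\Z^2\to\R$ of the discrete sine-Gordon equation.
\end{Lemma}
\begin{proof}
Since $-1<\kappa<1$, the map $z\mapsto(z+\kappa)/(1+\kappa z)$ is a bijection
of $S^1$. Thus, given any three of $w,w_1,w_2,w_{12}$ in $S^1$, exactly one
value in $S^1$ of the fourth satisfies \eqref{eq:Hirota}.
Sending an elementary square to its vertex with the largest $|n|+|m|$ is a
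bijection from the squares to the lattice points off the axes.
Define $w$ at these points by induction on $|n|+|m|$, using each square once,
and choose real values $u$ there with $e^{iu/2}=w$.
\end{proof}

\section{Nonlinear d'Alembert formula for discrete {\ps} surfaces}\label{sc:PS}
We begin by passing from a surface to a pair of matrices, each depending on a
single lattice variable. The existence of the Birkhoff decompositions is part
of the conclusion in both theorems.

\begin{Theorem}\label{thm:potential}
Let $F$ be the discrete extended frame of a discrete {\ps} surface, and put
$k(n)=u(0,0)-u(n,0)$ and $D=\di(e^{ik/2},e^{-ik/2})$. Then
\[
 F=F_+F_-=G_-G_+
\]
with unique $F_+\in\LSUPN$, $F_-\in\LSUN$, $G_-\in\LSUNN$ and $G_+\in\LSUP$,
and
\begin{equation}\label{eq:axes}
 F_+=F(n,0)\,D(n)^{-1},\qquad G_-=F(0,m).
\end{equation}
In particular $F_+$ is independent of $m$ and $G_-$ is independent of $n$.
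The discrete Maurer--Cartan forms $\xi_+=F_+^{-1}(F_+)_1$ and
$\xi_-=G_-^{-1}(G_-)_2$ are
\begin{equation}\label{eq:potentials}
\begin{split}
 \xi_+&=\frac1{\Delta_+}
 \begin{pmatrix}1&\frac i2 pe^{-i\alpha}\l\\[2pt]
 \frac i2 pe^{i\alpha}\l&1\end{pmatrix},\\
 \xi_-&=\frac1{\Delta_-}
 \begin{pmatrix}1&-\frac i2 qe^{i\beta}\l^{-1}\\[2pt]
 -\frac i2 qe^{-i\beta}\l^{-1}&1\end{pmatrix},
\end{split}
\end{equation}
where
\begin{equation}\label{eq:alphabeta}
\begin{split}
 \alpha(n)&=\tfrac12u(n+1,0)+\tfrac12u(n,0)-u(0,0),\\
 \beta(m)&=\tfrac12u(0,m+1)+\tfrac12u(0,m).
\end{split}
\end{equation}
\end{Theorem}
\begin{proof}
Follow \eqref{eq:Lax} to the point $(n,m)$, once from $(n,0)$ and once from
$(0,m)$. The first path contributes only factors $V^{\pm1}$, and the second
only factors $U^{\pm1}$. So \eqref{eq:signs} gives
\begin{equation}\label{eq:key}
 F(n,m)=F(n,0)\,V_-=F(0,m)\,V_+,\qquad V_-\in\LSUNN,\quad V_+\in\LSUP .
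\end{equation}
For the same reason $F(0,m)\in\LSUNN$ and $F(n,0)\in\LSUP$. On the axis $m=0$
the diagonal part of $\Delta_+U$ is $D^{-1}D_1$, and $D(0)=\id$, so the value of
$F(n,0)$ at $\l=0$ is $D(n)$. Hence
\[
 F=\big(F(n,0)D^{-1}\big)\cdot\big(DV_-\big)=F(0,m)\cdot V_+
\]
are Birkhoff decompositions of the two types. They are unique by
\eqref{eq:unique}, and \eqref{eq:axes} follows. Consequently
$\xi_-=V|_{n=0}$ and
\[
 \xi_+=DUD_1^{-1}\big|_{m=0}=\frac1{\Delta_+}
 \begin{pmatrix}1&\frac i2 pe^{i(k+k_1)/2}\l\\[2pt]
 \frac i2 pe^{-i(k+k_1)/2}\l&1\end{pmatrix}.
\]
These are the matrices \eqref{eq:potentials}, because $k+k_1=-2\alpha$ and
$ww_2|_{n=0}=e^{i\beta}$.
\end{proof}

\begin{Definition}
Following \cite{K}, we call $(\xi_+,\xi_-)$ in \eqref{eq:potentials} a
\emph{pair of discrete normalized potentials}.
\end{Definition}

The next theorem says that every pair of this form comes from a surface, and
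recovers its frame.

\begin{Theorem}\label{thm:converse}
Let $\alpha(n)$ and $\beta(m)$ be arbitrary real functions on $\Z$, let $p$ and
$q$ satisfy \eqref{eq:conditions}, and define $\xi_\pm$ by
\eqref{eq:potentials}. Let $F_+(n)$, $G_-(m)$ and $k(n)$ be the solutions on
$\Z$ of
\begin{equation}\label{eq:ODE}
 (F_+)_1=F_+\xi_+,\qquad (G_-)_2=G_-\xi_-,\qquad k_1+k=-2\alpha
\end{equation}
with $F_+(0)=G_-(0)=\id$ and $k(0)=0$, so that
$k(n)=2\sum_{j=0}^{n-1}(-1)^{j+n}\alpha(j)$ for $n\ge1$.
Put $D=\di(e^{ik/2},e^{-ik/2})$. Then at every $(n,m)\in\Z^2$ there is a unique
decomposition
\begin{equation}\label{eq:split}
 (F_+D)^{-1}G_-=V_-V_+^{-1},\qquad V_-\in\LSUNN,\quad V_+\in\LSUP,
\end{equation}
and $F=G_-V_+=F_+DV_-$ is the discrete extended frame of a discrete {\ps}
surface. It belongs to a solution $u$ of the discrete sine-Gordon equation
which satisfies \eqref{eq:alphabeta}.
\end{Theorem}
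\begin{proof}
Prescribe $u$ on the axes by
\[
 u(n,0)=-k(n),\qquad u(0,m+1)+u(0,m)=2\beta(m).
\]
Then $u(0,0)=0$ and \eqref{eq:alphabeta} holds. Extend $u$ to $\Z^2$ by
Lemma \ref{lem:Goursat}, and let $\hat F$ be its discrete extended frame.
Theorem \ref{thm:potential} applies to $\hat F$ with the given $k$, $D$ and
$\xi_\pm$. It shows that $\hat F(n,0)D^{-1}$ and $\hat F(0,m)$ solve the same
initial value problems as $F_+$ and $G_-$. Thus $\hat F(n,0)=F_+D$ and
$\hat F(0,m)=G_-$, and \eqref{eq:key} for $\hat F$ reads
\[
 \hat F=F_+DV_-=G_-V_+,\qquad V_-\in\LSUNN,\quad V_+\in\LSUP .
\]
This is a decomposition \eqref{eq:split}. By \eqref{eq:unique} it is the only
one, and so $F=\hat F$.
\end{proof}

\begin{Remark}
For fixed $p$ and $q$, the two theorems are inverse to each other.
The last proof shows that the frame built from $(\xi_+,\xi_-)$ has these
potentials. In particular, any other function $u$ belonging to this frame
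satisfies \eqref{eq:alphabeta} modulo $2\pi$.
If instead we start from a frame, then the $F_+$, $G_-$ and $k$ of
Theorem \ref{thm:potential} solve \eqref{eq:ODE}, so by \eqref{eq:key} and
\eqref{eq:unique} Theorem \ref{thm:converse} returns that frame.
Discrete extended frames therefore correspond bijectively to pairs of
functions $\alpha,\beta:\Z\to\R/2\pi\Z$. For this it is necessary to allow
$\alpha(0)\ne0$, since $\alpha(0)=\frac12(u(1,0)-u(0,0))$ is arbitrary.
\end{Remark}

\section{Example}\label{sc:Exam}
Let $p=q$ be constant, $\alpha=0$, and $\beta\notin\pi\Z$ constant. Then $D=\id$,
and the data on the axes are $u(n,0)=0$ and $u(0,m)=(1-(-1)^m)\beta$.
By \eqref{eq:axes} we have $F(n,0)=\xi_+^n$ and $F(0,m)=\xi_-^m$, so the
formulas in Remark \ref{rm:Sym} give
\[
 f(n,0)=\frac{inq\l}{2\Delta_+^2}\begin{pmatrix}0&1\\1&0\end{pmatrix},
 \qquad
 f(0,m)=\frac{imq\l^{-1}}{2\Delta_-^2}
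 \begin{pmatrix}0&e^{i\beta}\\e^{-i\beta}&0\end{pmatrix}.
\]
The surface thus contains two straight lines. Up to a rigid motion it is the
discrete Amsler surface of \cite[Section 3.2]{K}. For $n,m\ge1$ the
decomposition \eqref{eq:split} of $\xi_+^{-n}\xi_-^m$ has the factors
\[
 V_-=V(n,0)\cdots V(n,m-1),\qquad V_+=U(0,m)\cdots U(n-1,m),
\]
whose entries are computed from \eqref{eq:Hirota}, beginning with
$w(1,1)=(e^{i\beta}-\kappa)/(1-\kappa e^{i\beta})$.

\end{document}
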